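\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Lag}{\mathscr{T}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\st}{\tilde{\varphi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Pulsating Standing Waves by Rearrangement]{Pulsating Standing Waves by
Rearrangement and a Short Proof of the Einstein Relation in Laminar Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

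\begin{abstract}
Morfe proved that the surface tension of a periodic Allen-Cahn energy is the
minimum of a Percival-type Lagrangian on $\R\times\T^d$ and that, in laminar
media, it governs the sharp interface limit of graphs through an Einstein
relation. We give short proofs of both theorems. The variational principle is
obtained, in all directions at once, by rearranging a recovery sequence. The
minimality of continuous standing waves follows from a telescoping sum. The
sharp interface limit is deduced from a barrier given by one formula in all of
space.
\end{abstract}

\maketitle

\section{Introduction}

Let $a$ be a uniformly elliptic, $\Z^d$-periodic matrix field and let $W$ be a
potential with wells at $\pm1$. This paper concerns the large scale behavior of
the energy
\begin{equation*}
 \F(u;A)=\int_A\Big(\frac12\ip{a(x)Du}{Du}+W(u)\Big)\,dx
\end{equation*}
and of its gradient flow, which after parabolic rescaling reads
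\begin{equation}\label{E:flow}
 u^\epsilon_t-\dv(a(x/\epsilon)Du^\epsilon)+\epsilon^{-2}W'(u^\epsilon)=0
 \quad\text{in }\R^d\times(0,\infty).
\end{equation}

\subsection{Motivation}
By a theorem of Ansini, Braides, and Chiad\`o Piat \cite{ABC}, the rescaled
energies $\Gamma$-converge to a perimeter weighted by a \emph{surface tension}
$\st$. Barles and Souganidis \cite{BS} derived from \eqref{E:flow} a curvature
flow
\begin{equation}\label{E:curv}
 \tilde M(\nu)\,V_{\partial E_t}=\tr\big(\tilde{\mathcal S}(\nu)A_{\partial E_t}\big),
\end{equation}
where $\nu$, $V_{\partial E_t}$, and $A_{\partial E_t}$ are the normal, normal
velocity, and second fundamental form of the interface. They assumed the
existence of a smooth family of \emph{pulsating standing waves}, that is, of
solutions in $\R\times\T^d$ of
\begin{equation}\label{E:wave}
 \D_e^*(a\D_eU)+W'(U)=0,\quad \partial_sU\ge0,\quad U(\pm\infty,\cdot)=\pm1
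 \qquad(\D_e=e\partial_s+D_x).
\end{equation}

Morfe \cite{M} connected these results by means of the Lagrangian
\begin{equation*}
 \Lag_e(U)=\int_{\R\times\T^d}\Big(\frac12\ip{a(x)\D_eU}{\D_eU}+W(U)\Big)\,dx\,ds.
\end{equation*}
His first main theorem says that $\Lag_e$ has a monotone minimizer with energy
$\st(e)$, that continuous solutions of \eqref{E:wave} are minimizers, and that
continuous minimizers need not exist. His second says that in laminar media
$\tilde{\mathcal S}=D^2\st$ and graphical interfaces follow \eqref{E:curv}. The
proofs are long, which prompts two questions.

\begin{question}
Can $\Lag_e$ be compared with $\st(e)$ directly, without plane-like minimizers
and without separating rational from irrational directions?
\end{question}

\begin{question}
Can the sharp interface limit for graphs be proved without localizing near the
interface?
\end{question}

\subsection{Overview of the Results}
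The answer to both is yes, and we reprove the two theorems in full. There are
three main changes.

First, we tile each hyperplane normal to $e$ with copies of a nearly optimal
configuration in a large cube, and at each point we sort the values of the
resulting functions. Sorting preserves the potential energy and does not
increase the gradient energy. It produces a monotone competitor for $\Lag_e$
with energy close to $\st(e)$. The opposite inequality is Fubini's theorem. This
identifies the minimum and removes the monotonicity constraint together. In
\cite{M} these tasks involve enlarged period cells, Birkhoff functions, rational
approximation, an ergodic theorem, and the Class A property of the slices.

Second, we compare a continuous wave with a competitor by cutting the competitor
into the thin pieces that lie between nearby translates of the wave. This
replaces a sliding argument, Schauder theory, and decay estimates. It works for
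measurable $a$ and $W\in C^1$.

Third, in laminar media the previous result shows that the waves given by the
implicit function theorem are the minimizers. We then index the waves by
non-unit vectors and use the height above the graph as the phase. The resulting
barrier needs no distance function, tubular neighborhood, cut-off, or
exponential estimate, and it covers a whole time interval $[0,T]$.

\subsection{Related literature}
The closest work is \cite{M}, which contains the only earlier proofs of these
theorems that we know of. We keep four of its arguments, in shortened form: the
$BV$ compactness of monotone functions (attributed there to Ducrot \cite{Du};
see also Bessi \cite{Be}), the uniqueness proof, the mechanism of the
counterexample, and the computation of $D^2\st$. Stronger counterexamples appear
in \cite{FM}. For Percival Lagrangians in Aubry-Mather theory see
\cite{Mo,Be,SL}, and for a related cell problem for perimeters see \cite{CT}.

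The tools we substitute are adapted from other settings. Monotone rearrangement
is a standard device for optimal profiles in homogeneous media \cite{Al}; here
it acts on the parameter of a family of configurations. The telescoping sum is a
discrete form of Weierstrass field theory, for which see \cite{AAC,CEF}. The
implicit function theorem with the speed as an extra unknown is common in the
study of traveling fronts \cite{DHZ}; see \cite{Gu} for their dependence on the
direction. Our barrier combines the ansatz of \cite{BS,M} with the decaying
shift of Fife and McLeod \cite{FMc}. Barriers built on graphs were used in
homogeneous media by Matano and Nara \cite{MN}.

\subsection{Organization of the Paper}
Sections \ref{S:results} and \ref{S:notation} give the statements and notation.
Section \ref{S:analysis} contains two lemmas on averaging and rearrangement.
Minimizers are constructed in Section \ref{S:existence}, and continuous waves
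are treated in Section \ref{S:continuous}. Section \ref{S:laminar} proves the
Einstein relation, Section \ref{S:example} gives the counterexample, and Section
\ref{S:limit} proves the sharp interface limit.

\section{Statement of Main Results}\label{S:results}

Throughout, $a:\T^d\to\R^{d\times d}$ is measurable and symmetric with
$\lambda\,\mathrm{Id}\le a\le\Lambda\,\mathrm{Id}$ for some $\lambda>0$, and
$W:[-1,1]\to[0,\infty)$ is continuous and vanishes exactly at $\pm1$.

\subsection{Minimizers of $\Lag_e$}
Write $U^\tau(s,x)=U(s+\tau,x)$. Let $\X$ be the set of measurable
$U:\R\times\T^d\to[-1,1]$ such that $U^\tau\to\pm1$ in $L^1_{\rm loc}$ as
$\tau\to\pm\infty$, and let $\X_+=\{U\in\X\mid\partial_sU\ge0\}$. A
\emph{minimizer} is a minimizer of $\Lag_e$ in $\X$.

\begin{theorem}\label{T:var}
Let $e\in S^{d-1}$.
\begin{itemize}
\item[(i)] There is a minimizer $U_e\in\X_+$, and $\Lag_e(U_e)=\st(e)$. If
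$W\in C^1$ and $W'(\pm1)=0$, then $U_e$ is a weak solution of \eqref{E:wave}.
\item[(ii)] If $W\in C^{1,1}$, $W'(\pm1)=0$, and $e\notin\R\Z^d$, then any two
minimizers differ by a translation in $s$.
\item[(iii)] If $W\in C^1$, then every continuous weak solution $U\in\X_+$ of
\eqref{E:wave} is a minimizer.
\item[(iv)] For $W(u)=\frac14(1-u^2)^2$ and any $d\ge1$, there is a smooth
$a=a_0(x_1)\mathrm{Id}$ for which neither $\Lag_{e_1}$ nor $\Lag_{-e_1}$ has a
continuous minimizer.
\end{itemize}
\end{theorem}

The condition $W'(\pm1)=0$ says that the wells are equilibria. It is necessary
for \eqref{E:wave} to have a solution, and it is implicit in \cite{M} wherever
the equation is used.

\subsection{The Einstein relation}
Now assume that, for some $k<d$ and $\alpha\in(0,1)$,
\begin{equation}\label{A:lam}
 a=a(x_1,\dots,x_k)\in C^{1,\alpha},\quad W\in C^{2,\alpha},\quad
 W'(\pm1)=0,\quad W''(\pm1)>0.
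\end{equation}
In this setting we work on $\R\times\T^k$, with
$D_x=(\partial_{x_1},\dots,\partial_{x_k},0,\dots,0)$. Let
$\Omega=\R^d\setminus(\R^k\times\{0\})$. We define $\D_v$ and $\Lag_v$ for
$v\in\Omega$ by the same formulas as before, and extend $\st$ to be positively
one-homogeneous. Set
\[
 X_j=H^j(\R\times\T^k)\cap C^{j,\alpha/2}(\R\times\T^k)\qquad(j=0,2),
\]
where the H\"older norms are global. Elements of $X_j$ tend to zero as
$|s|\to\infty$. We abbreviate $|p|_a^2=\ip{a(x)p}{p}$.

\begin{theorem}\label{T:einstein}
Assume \eqref{A:lam}. For each $v\in\Omega$, $\Lag_v$ has a unique minimizer
$U_v$ on $\R\times\T^k$ with $\int_{\T^k}U_v(0,x)\,dx=0$. It is of class
$C^{2,\alpha}$, and $V_v=\partial_sU_v$ is a positive element of $X_2$. If
$W\in C^{n,\alpha}$ with $n\ge2$, then $v\mapsto U_v-U_{v_0}\in X_2$ is $C^{n-1}$
near each $v_0\in\Omega$, and $\st\in C^n(\Omega)$.

For $\xi\in\R^d$, let $R^\xi=\ip{D_vU_v}{\xi}$ and $\Psi^\xi=R^\xi/V_v$. Let
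$\Lin_v=\D_v^*(a\D_v\,\cdot)+W''(U_v)$, and define a symmetric matrix field $K_v$
by
\begin{equation}\label{E:K}
 \ip{K_v\xi}{\xi}=|\xi|_a^2V_v+2\ip{a\xi}{\D_vR^\xi}+\ip{\dv a}{\xi}R^\xi.
\end{equation}
Then $D\st(v)=\int V_v\,a\D_vU_v$ and
\begin{gather}
 D^2\st(v)=\int V_vK_v,\label{E:einstein}\\
 \ip{D^2\st(v)\xi}{\xi}=\int\big(V_v^2|\xi|_a^2-R^\xi\Lin_vR^\xi\big)
 =\int V_v^2\,|\xi+\D_v\Psi^\xi|_a^2.\label{E:hessian}
\end{gather}
This quadratic form is positive unless $\xi\in\R v$.
\end{theorem}

The coefficients in \eqref{E:curv} are by definition
$\tilde M(v)=\int V_v^2$ and $\tilde{\mathcal S}(v)=\int V_vK_v$; see
\cite[Section 6]{BS} and \cite{M}. Thus \eqref{E:einstein} is the Einstein
relation $\tilde{\mathcal S}=D^2\st$. We write $\G=\tilde M^{-1}D^2\st$, which is
homogeneous of degree zero.

\subsection{Sharp interface limit}
Let $e$ be a unit vector orthogonal to $\R^k\times\{0\}$, and write
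$x=x'+x_ee$ with $x'\in e^\perp$. For the epigraphs
$E_t=\{x_e>h(x',t)\}$, the flow \eqref{E:curv} is the equation
\begin{equation}\label{E:graph}
 h_t=\tr\big(\G(e-Dh)D^2h\big)\quad\text{in }e^\perp\times(0,\infty).
\end{equation}

\begin{theorem}\label{T:limit}
Assume \eqref{A:lam}, $W\in C^{4,\alpha}$, $W'>0$ in $(-1,0)$, and $W'<0$ in
$(0,1)$. Let $h_0:e^\perp\to\R$ be uniformly continuous and at bounded distance
from a linear function. Let $u_0:\R^d\to[-1,1]$ be uniformly continuous, with the
same sign as $x_e-h_0(x')$, and suppose that $|u_0|\ge\delta_0>0$ wherever
$|x_e-h_0(x')|\ge R_0$.

Then \eqref{E:graph} has a continuous viscosity solution $h$ with
$h(\cdot,0)=h_0$ such that the solutions of \eqref{E:flow} with
$u^\epsilon(\cdot,0)=u_0$ satisfy
\[
 u^\epsilon\to\pm1\quad\text{locally uniformly in }
 \{(x,t)\mid t>0,\ \pm(x_e-h(x',t))>0\}.
\]
\end{theorem}

\begin{remark}
These statements give Theorems 1 and 2 of \cite{M}, in the precise forms of
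Theorems 3, 4, 5, and 8 there. We do not revisit the further results of that
paper on plane-like minimizers, degenerate directions, and elliptic
regularization.
\end{remark}

\section{Notation and Background}\label{S:notation}

\subsection{General}
Integrals without a domain are over the cylinder. We write
$f(U)=\frac12|\D_eU|_a^2+W(U)$, and $\vee,\wedge$ for maximum and minimum. Given
$e$, fix an orthonormal basis $b_1,\dots,b_{d-1},e$ of $\R^d$. The open cube
$Q_R$ has center $0$, side $R$, and edges parallel to this basis. We put
$\sigma(x)=\sgn\ip{x}{e}$.

\subsection{Slices}
The \emph{slices} of $U$ are the functions $u_\zeta(x)=U(\ip{x}{e}-\zeta,x)$.
The linear map $(\zeta,x)\mapsto(\ip{x}{e}-\zeta,x)$ preserves measure and turns
$\D_e$ into $D_x$. So if $U$ is bounded and $\D_eU\in L^2_{\rm loc}$, then almost
every slice is in $H^1_{\rm loc}$, and the usual rules for differentiating maxima
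and minima hold for $\D_e$.

A weak solution is required to satisfy $\D_eU\in L^2_{\rm loc}$. (For
$a\in C^{1,\alpha}$ this is automatic for continuous distributional solutions, by
elliptic regularity on the slices.) By mollification, any bounded, compactly
supported $\psi$ with $\D_e\psi\in L^2$ is an admissible test function.

\subsection{Results used}
No result of \cite{M} is used. From \cite{ABC} we take only the meaning of $\st$.
It is the value of the $\Gamma$-limit at $\sigma$ in $Q_1$, so that
\begin{equation}\label{E:st}
 \st(e)=\min\ \liminf_{n\to\infty}R_n^{1-d}\F(u_n;Q_{R_n}),
\end{equation}
where the minimum is over all $R_n\to\infty$ and $u_n\in H^1(Q_{R_n};[-1,1])$ with
$\int_{Q_{R_n}}|u_n-\sigma|=o(R_n^d)$.

We also use linear elliptic theory as in \cite{GT} (Harnack's inequality and
interior $H^2$ and Schauder estimates), the parabolic comparison principle, and
one classical existence theorem for quasilinear parabolic equations, which is
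stated in Section \ref{S:conclusion}.

\section{Analysis in $\R\times\T^d$}\label{S:analysis}

\subsection{Averaging}
Let $g\ge0$ be measurable, with $g(y+m,x+m)=g(y,x)$ for $m\in\Z^d$. For measurable
$A\subseteq\R^d$,
\begin{equation}\label{E:unfold}
 \int_{[0,1)^d}\int_{y+A}g(y,x)\,dx\,dy=\int_{[0,1)^d}\int_Ag(x-z,x)\,dz\,dx,
\end{equation}
since both sides equal $\int_A\int_{\T^d}g(y,y+z)\,dy\,dz$.

\begin{lemma}\label{L:lower}
$\Lag_e(U)\ge\st(e)$ for every $U\in\X$.
\end{lemma}

\begin{proof}
Assume $\Lag_e(U)<\infty$, and let $w_y(x)=U(\ip{x-y}{e},x)$ for $y\in[0,1)^d$.
With $R'=R+2\sqrt d$ we have $Q_R\subseteq y+Q_{R'}$, so \eqref{E:unfold} gives
\begin{align*}
 \int_{[0,1)^d}\F(w_y;Q_R)\,dy&\le(R')^{d-1}\Lag_e(U),\\
 \int_{[0,1)^d}\int_{Q_R}|w_y(x)-\sigma(x-y)|\,dx\,dy
 &\le(R')^{d-1}\int_{\{|s|<R'/2\}}|U-\sgn s|=o(R^d).
\end{align*}
Along some sequence $R_n\to\infty$, almost every $w_y$ is therefore admissible in
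\eqref{E:st}. Integrate in $y$ and apply Fatou's lemma.
\end{proof}

\subsection{Rearrangement}
Fix $R>0$, and let $L\subseteq e^\perp$ be the lattice generated by
$Rb_1,\dots,Rb_{d-1}$. It need not be related to $\Z^d$. The prism
$\Sigma=Q_R+\R e$ is, up to a null set, a fundamental domain of $Y=\R^d/L$. We
give $Y$ the measure $d\mu=R^{1-d}dz$, whose image under $z\mapsto\ip ze$ is
Lebesgue measure.

Suppose that $g:Y\to[-1,1]$ is measurable and equals $\sigma$ where
$|\ip ze|\ge M$. Its \emph{increasing rearrangement} $g^*:\R\to[-1,1]$ is defined
by
\[
 \{g^*>t\}=(m_g(t),\infty),\qquad
 m_g(t)=\int_Y\big(1_{\{\sigma>0\}}-1_{\{g>t\}}\big)\,d\mu\qquad(-1\le t<1).
\]
Then $g^*(s)=\sgn s$ for $|s|>M$, and $g^*$ has the same distribution on $(-M,M)$
as $g$ has on $\{|\ip ze|<M\}$. We need three properties:
\begin{equation}\label{E:rearr}
\begin{gathered}
 \int_\R W(g^*)\,ds=\int_YW(g)\,d\mu,\qquad g(\cdot+\xi)^*=g^*(\cdot+\ip\xi e),\\
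 \|g_1^*-g_2^*\|_{L^2(\R)}\le\|g_1-g_2\|_{L^2(\mu)}.
\end{gathered}
\end{equation}
The first is equidistribution. The second holds because translating $g$ by $\xi$
changes $m_g$ to $m_g-\ip\xi e$. For the third, restrict to a common slab and
expand the squares. Since the superlevel sets of $g_1^*$ and $g_2^*$ are nested,
the layer cake formula gives the Hardy-Littlewood inequality
$\int(1+g_1)(1+g_2)\le\int(1+g_1^*)(1+g_2^*)$, which is what is needed.

\begin{lemma}\label{L:sort}
Let $\bar w_y\in H^1_{\rm loc}(\R^d;[-1,1])$, $y\in\R^d$, be a jointly measurable
family such that $\bar w_y(x)=\sigma(x-y)$ for $|\ip{x-y}{e}|\ge M$ and
\[
 \bar w_{y+\ell}=\bar w_y\quad(\ell\in L),\qquad
 \bar w_{y+m}(x+m)=\bar w_y(x)\quad(m\in\Z^d).
\]
Let $U(\cdot,x)$ be the increasing rearrangement of $z\mapsto\bar w_{x-z}(x)$.
Then $U\in\X_+$ and
\[
 \Lag_e(U)\le R^{1-d}\int_{[0,1)^d}\F(\bar w_y;y+\Sigma)\,dy.
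\]
\end{lemma}

\begin{proof}
The definitions show that $U$ is measurable, periodic in $x$, and in $\X_+$.
Define the periodic matrix field
$H(x)=\int_YD\bar w_y(x)\otimes D\bar w_y(x)\,d\mu(y)$. By \eqref{E:unfold} and
\eqref{E:rearr}, the right side of the claim equals
\[
 \frac12\int_{\T^d}\tr(aH)\,dx+\int W(U).
\]
We may therefore assume that $H\in L^1(\T^d)$, and it suffices to prove
\begin{equation}\label{E:gram}
 \int_\R\D_eU\otimes\D_eU\,ds\le H(x)\quad\text{for a.e. }x.
\end{equation}

Fix $\xi\in\R^d$ and $t>0$. By \eqref{E:rearr}, $U(\cdot+t\ip\xi e,x+t\xi)$ is the
rearrangement of $z\mapsto\bar w_{x-z}(x+t\xi)$. Hence, for a.e.\ $x$,
\begin{align*}
 \int_\R\frac{|U(s+t\ip\xi e,x+t\xi)-U(s,x)|^2}{t^2}\,ds
 &\le\int_Y\frac{|\bar w_y(x+t\xi)-\bar w_y(x)|^2}{t^2}\,d\mu(y)\\
 &\le\int_0^1\ip{H(x+rt\xi)\xi}{\xi}\,dr.
\end{align*}
The last expression tends to $\ip{H\xi}{\xi}$ in $L^1(\T^d)$ as $t\to0$. So the
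difference quotients of $U$ are bounded in $L^2$ and converge weakly to
$\ip{\D_eU}{\xi}$. By lower semicontinuity,
$\int_{\R\times B}\ip{\D_eU}{\xi}^2\le\int_B\ip{H\xi}{\xi}$ for every measurable
$B\subseteq\T^d$. Letting $\xi$ run through $\mathbb Q^d$ proves \eqref{E:gram}.
\end{proof}

\section{Existence and Uniqueness of Minimizers}\label{S:existence}

So as to cover laminar media as well, we suppose that $a$ is invariant under
$G=\Z^k\times\R^{d-k}$ for some $k\le d$. The general case is $k=d$.

\subsection{Monotone competitors}

\begin{prop}\label{P:upper}
For each $\eta\in(0,1)$ there is a $G$-invariant $U\in\X_+$ with
$\Lag_e(U)\le\st(e)+C\eta$, where $C$ depends only on $d$, $\Lambda$, and $W$.
\end{prop}

\begin{proof}
Take an optimal sequence in \eqref{E:st} along which the lower limit is a limit,
and write $R=R_n$, $u=u_n$.

\textbf{Step 1: Planar boundary values.} This is De Giorgi's cut-off argument.
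Since $\int_{Q_R}(|Du|^2+|u-\sigma|)=o(R^d)$, there is a shell
$S=Q_{r+2}\setminus Q_r$ with $(1-\eta)R\le r\le(1-\eta/2)R$ and
\[
 \int_S\big(|Du|^2+|u-\sigma|\big)\,dx=o(R^{d-1}).
\]
Let $\chi=(1-\operatorname{dist}(\cdot,Q_r))^+$ and
$q_y(x)=(-1)\vee(\ip{x-y}{e}\wedge1)$. For $y\in[0,1)^k\times\{0\}$ set
\[
 w_y=\chi u+(1-\chi)q_y.
\]
For large $R$, we have $w_y=q_y$ outside a compact subset of $y+Q_R$.

We estimate the energy density of $w_y$ in $(y+\Sigma)\setminus Q_r$. The part of
this set where $|\ip xe|\le1+\sqrt d$ has volume at most $C\eta R^{d-1}$, and
there the density is at most $C(1+1_S|Du|^2)$. In the remaining part
$w_y=\sigma+\chi(u-\sigma)$. By the continuity of $W$, the density there is at
most $1_S\{\eta+C_\eta(|Du|^2+|u-\sigma|)\}$. Since $|S|\le CR^{d-1}$, we can fix
$R$ so large that, for all these $y$,
\begin{equation}\label{E:tile}
 \F(w_y;y+\Sigma)\le(\st(e)+C\eta)R^{d-1}.
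\end{equation}

\textbf{Step 2: Tiling and sorting.} Extend the family to $y\in\R^d$ by
$w_{y+m}=w_y(\cdot-m)$ for $m\in G$. This preserves \eqref{E:tile}. Define
\[
 \bar w_y=w_{y+\ell}\quad\text{in }y+\ell+\Sigma\qquad(\ell\in L).
\]
Since $q_{y+\ell}=q_y$, the pieces fit together and $\bar w_y\in H^1_{\rm loc}$.
Lemma \ref{L:sort} gives $U\in\X_+$ with the required energy. It is $G$-invariant
because $\bar w_{y+m}(x+m)=\bar w_y(x)$ for all $m\in G$.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{T:var}(i)]
By Lemma \ref{L:lower} and Proposition \ref{P:upper}, $\inf_\X\Lag_e=\st(e)$, and
there is a $G$-invariant minimizing sequence $(U_n)$ in $\X_+$. Translate it in
$s$ so that each term satisfies
\begin{equation}\label{E:norm}
 \int_{(0,1)\times\T^d}U=0.
\end{equation}
The measure $\partial_sU_n$ has mass $2$, and $D_xU_n=\D_eU_n-e\partial_sU_n$.
Thus $(U_n)$ is bounded in $BV_{\rm loc}$, and a subsequence converges a.e.\ to a
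function $U$. The limit is $G$-invariant and non-decreasing in $s$, satisfies
\eqref{E:norm}, and has $\Lag_e(U)\le\st(e)$ by lower semicontinuity.

The monotone limits $U^{\pm\infty}=\lim_{\tau\to\pm\infty}U^\tau$ do not depend
on $s$. They have zero energy, again by lower semicontinuity, so each is a
constant in $\{-1,1\}$. By \eqref{E:norm}, $U^{-\infty}\le0\le U^{+\infty}$.
Therefore $U\in\X_+$, and $U$ is a $G$-invariant minimizer.

If $W\in C^1$ and $W'(\pm1)=0$, extend $W$ by zero to a $C^1$ function on $\R$.
Truncation at $\pm1$ does not increase the energy, so all compactly supported
variations are allowed. Hence every minimizer is a weak solution of the
differential equation in \eqref{E:wave}.
\end{proof}

\subsection{Uniqueness when $e\notin\R\Z^d$}\label{S:unique}

\begin{proof}[Proof of Theorem \ref{T:var}(ii)]
Let $U$ and $Z$ be minimizers, translated to satisfy \eqref{E:norm}. Since
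$f(U\vee Z)+f(U\wedge Z)=f(U)+f(Z)$, the function $U\vee Z$ is also a minimizer.
Subtracting equations, we see that $N=U\vee Z-Z\ge0$ solves
\begin{equation}\label{E:diff}
 \D_e^*(a\D_eN)+cN=0\quad\text{with }c\in L^\infty.
\end{equation}
In the coordinates $(\zeta,x)$, test this against products
$\psi_1(\zeta)\psi_2(x)$, with $\psi_2$ in a countable dense set. It follows that
almost every slice $n_\zeta$ of $N$ solves a uniformly elliptic linear equation
in $\R^d$. By Harnack's inequality, it is either positive or identically zero.

Since $n_{\zeta+\ip me}=n_\zeta(\cdot-m)$ for $m\in\Z^d$, the set of $\zeta$ with
$n_\zeta>0$ is invariant under the dense group $\{\ip me\mid m\in\Z^d\}$. It is
therefore null or conull. The latter would give $U>Z$ a.e., contrary to
\eqref{E:norm}. So $U\le Z$, and by symmetry $U=Z$.
\end{proof}

\section{Continuous Pulsating Standing Waves}\label{S:continuous}

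A function trapped between $U$ and $U^\delta$ can lower the energy of the
critical point $U$ by at most $o(\delta)$. We add up $O(1/\delta)$ inequalities
of this kind. The energy of $U$ is not assumed to be finite.

\begin{proof}[Proof of Theorem \ref{T:var}(iii)]
Test the equation with $\chi(s)^2(\pm1-U)$, where $\chi$ is a cut-off function on
the unit scale. This gives
$\int\chi^2|\D_eU|^2\le C\int_{\operatorname{supp}\chi}|\pm1-U|$. Since also
$W(U)\le C|\pm1-U|$, we obtain
\begin{equation}\label{E:tail}
 \int_{\{n-1<|s|<n+2\}}f(U)\to0\quad\text{as }n\to\infty.
\end{equation}
Let $\omega$ be the modulus of continuity of $W'$. For $\delta\in(0,1)$ and every
$x$ at which $U(\pm\infty,x)=\pm1$, we have $\int_\R(U^\delta-U)\,ds=2\delta$.
Each $U(\cdot,x)$ is uniformly continuous, being bounded, monotone, and
continuous. By dominated convergence,
\[
 E(\delta):=\int\omega(U^\delta-U)\,(U^\delta-U)
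 \le2\delta\int_{\T^d}\omega\Big(\sup_s\,(U^\delta-U)\Big)\,dx=o(\delta).
\]

Let $Z\in\X_+$ be a minimizer. Fix $\tau\in\R$ and set
$N=(Z^\tau\vee U)\wedge U^\delta$. Since $U\le N\le U^\delta$,
\[
 f(N)-f(U)\ge\ip{a\D_eU}{\D_e(N-U)}+W'(U)(N-U)-\omega(U^\delta-U)\,(U^\delta-U).
\]
Multiply by $\chi_n(s)=1\wedge(n+1-|s|)^+$, integrate, and test the equation with
$\chi_n(N-U)$. The term containing $\chi_n'$ tends to zero by \eqref{E:tail}.
Splitting according to the three possible values of $N$, we get
\[
 \int_{\{U<Z^\tau\le U^\delta\}}\chi_nf(Z^\tau)
 +\int_{\{U^\delta<Z^\tau\}}\chi_nf(U^\delta)
 -\int_{\{U<Z^\tau\}}\chi_nf(U)\ge-E(\delta)-o(1)
\]
as $n\to\infty$. By translation and \eqref{E:tail}, the second integral is
$\int_{\{U<Z^{\tau-\delta}\}}\chi_nf(U)+o(1)$. We translate the first integral as
well and let $n\to\infty$, which gives
\[
 \int_{\{Z^{\tau-\delta}\le U<Z^\tau\}}f(U)
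 \le\int_{\{U^{-\tau}<Z\le U^{\delta-\tau}\}}f(Z)+E(\delta).
\]

Take integers $J,m\ge2$, put $\delta=1/m$, and sum over
$\tau\in\delta\Z\cap(-J,J]$. On each side the sets are disjoint, so
\[
 \int_{\{Z^{-J}\le U<Z^J\}}f(U)\le\Lag_e(Z)+2Jm\,E(1/m).
\]
Let $m\to\infty$ and then $J\to\infty$. The sets on the left exhaust
$\{|U|<1\}$ up to a null set, and $f(U)=0$ a.e.\ in $\{|U|=1\}$. Hence
$\Lag_e(U)\le\Lag_e(Z)$.
\end{proof}

\section{Analysis of the Laminar Case}\label{S:laminar}

In this section we prove Theorem \ref{T:einstein}. Assume \eqref{A:lam} and
$W\in C^{n,\alpha}$, and extend $W$ to $\R$ with the same regularity and with
$W''$ bounded.

\subsection{Preliminaries}
The substitution $U(s,x)\mapsto U(s/|v|,x)$ turns $|v|\Lag_{v/|v|}$ into
$\Lag_v$. Thus Section \ref{S:existence} provides a monotone minimizer $U_v$ on
$\R\times\T^k$ with $\Lag_v(U_v)=\st(v)$, and Theorem \ref{T:var}(iii) applies to
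$\Lag_v$.

For $v\in\Omega$, the form $(t,p)\mapsto|tv+p|^2$ is positive definite on
$\R\times(\R^k\times\{0\})$. The wave equation is therefore uniformly elliptic on
$\R\times\T^k$. It follows that $U_v$ is bounded in $C^{2,\alpha}$ and tends to
$\pm1$ uniformly. We translate it so that $\int_{\T^k}U_v(0,x)\,dx=0$. It is then
unique, by the argument of Section \ref{S:unique} with Harnack's inequality
applied directly to \eqref{E:diff}.

The derivative $V_v\ge0$ is in $L^2$ by ellipticity, and it solves
$\Lin_vV_v=0$. Interior estimates and Harnack's inequality give $V_v\in X_2$ and
$V_v>0$. Finally, $W'(U_v)\in L^2$, because $(W')^2\le CW$ in $[-1,1]$.

\subsection{Analysis of $\Lin_v$}
For $u\in C_c^\infty$, testing $\Lin_vV_v=0$ with $u^2/V_v$ gives the ground state
identity
\begin{equation}\label{E:ground}
 \int u\,\Lin_vu=\int V_v^2\,|\D_v(u/V_v)|_a^2.
\end{equation}
It shows that $u\mapsto V_v\D_v(u/V_v)$ is bounded from $H^2$ to $L^2$, and so it
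extends by density to all $u\in H^2$.

\begin{lemma}\label{L:iso}
The map $(u,c)\mapsto\big(\Lin_vu+cV_v,\ \int_{\T^k}u(0,x)\,dx\big)$ is an
isomorphism from $X_2\times\R$ onto $X_0\times\R$.
\end{lemma}

\begin{proof}
For small $\kappa>0$, the functions $W''(U_v)$ and $W''(U_v)\vee\kappa$ agree
outside a compact set. Hence $\Lin_v:H^2\to L^2$ is a compact perturbation of an
isomorphism, and it has index zero. Its kernel is $\R V_v$ by \eqref{E:ground}.
By symmetry, its range is $V_v^\perp$. Since $V_v>0$, the map in the statement is
a bijection from $H^2\times\R$ to $L^2\times\R$. Interior estimates show that
$u\in X_2$ when the data are in $X_0$.
\end{proof}

\subsection{Derivatives with respect to $v$}
Fix $v_0\in\Omega$. For $u\in X_2$, write $Z=U_{v_0}+u$ and consider the system
\begin{equation}\label{E:ift}
 \D_v^*(a\D_vZ)+W'(Z)+c\,\partial_sZ=0,\qquad\int_{\T^k}u(0,x)\,dx=0.
\end{equation}
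The left sides define a $C^{n-1}$ map of $(v,u,c)$ into $X_0\times\R$. Indeed,
subtract the equation for $U_{v_0}$. What remains is $W'(U_{v_0}+u)-W'(U_{v_0})$
plus a continuous polynomial in $(v,u,c)$, in which $U_{v_0}$ enters only through
$V_{v_0}\in X_2$. The first term is $C^{n-1}$ because
$u\mapsto W^{(j)}(U_{v_0}+u)$ is continuous into $C^{0,\alpha/2}$ for $j\le n$.

By Lemma \ref{L:iso} and the implicit function theorem, \eqref{E:ift} has a
$C^{n-1}$ branch of solutions $(u(v),c(v))$ that vanishes at $v_0$. We claim that
$Z=U_v$ for $v$ near $v_0$.

Multiplying \eqref{E:ift} by $\partial_sZ$ and integrating gives
\[
 c\int(\partial_sZ)^2=-\int\partial_s\Big(\frac12|\D_vZ|_a^2+W(Z)\Big)=0,
\]
so $c=0$. Consequently $\partial_sZ$ solves the linearized equation, and it tends
to zero at infinity. Choose $M$ so that $W''(U_{v_0})\ge\kappa>0$ for $|s|\ge M$.
For $v$ near $v_0$, we have $\partial_sZ>0$ where $|s|\le M$, and $W''(Z)>0$
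elsewhere. So $\partial_sZ$ cannot have a negative minimum. Thus $Z$ is a
continuous solution in $\X_+$. It is a minimizer by Theorem \ref{T:var}(iii), and
$Z=U_v$ by uniqueness.

\subsection{Derivatives of $\st$}
We omit the subscript $v$. Differentiating $\st(v)=\Lag_v(U_v)$ and using the
equation for $U$ gives $\ip{D\st}{\xi}=\int V\ip{a\xi}{\D U}$. In particular
$\st\in C^n(\Omega)$. We differentiate again and integrate by parts in $s$:
\begin{equation}\label{E:second}
 \ip{D^2\st\,\xi}{\xi}=\int V^2|\xi|_a^2+\int\ip{a\xi}{V\D R^\xi-R^\xi\D V}.
\end{equation}
Moving $\D$ off $V$ in the last term yields \eqref{E:einstein}.

Differentiating the wave equation in $v$ gives
$\Lin R^\xi=\ip{a\xi}{\D V}-\D^*(Va\xi)$. By this and \eqref{E:ground}, the last
integral in \eqref{E:second} equals each of
\[
 \int V^2\ip{a\xi}{\D\Psi^\xi},\qquad-\int R^\xi\Lin R^\xi,\qquad
 -\int V^2|\D\Psi^\xi|_a^2.
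\]
This proves \eqref{E:hessian}. If the form vanishes at $\xi$, then
$\xi+v\partial_s\Psi^\xi+D_x\Psi^\xi=0$, and averaging over $\T^k$ shows that
$\xi\in\R v$. The proof of Theorem \ref{T:einstein} is complete. \qed

\begin{remark}
Since $\Lin\ge0$ and $D^2\st(e)e=0$, \eqref{E:hessian} also gives the bound
$\G(e)\le\Lambda(\mathrm{Id}-e\otimes e)$ of \cite[Corollary 2]{M}.
\end{remark}

\section{An Example}\label{S:example}

\begin{proof}[Proof of Theorem \ref{T:var}(iv)]
Let $\delta=1/100$. Choose a smooth, even $a_0:\T\to(0,\infty)$ that equals
$\delta^2$ on $[-\delta,\delta]$ and $1$ on $[\frac14,\frac34]$. By reflection, it
suffices to treat $e=e_1$. Let $m$ be the infimum of
\[
 I(u)=\int_\R\Big(\frac12a_0(r)u'(r)^2+W(u(r))\Big)\,dr
\]
over all $u:\R\to[-1,1]$ with $u(\pm\infty)=\pm1$. A linear transition across
$[-\delta,\delta]$ shows that $m\le3\delta/2$. Using functions of $x_1$ in
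\eqref{E:st} shows that $\st(e_1)\le m$.

Suppose that $U$ is a continuous minimizer, and put
$u_{\zeta,y}(r)=U(r-\zeta,r,y)$ for $(\zeta,y)\in\R\times\T^{d-1}$. The function
$I(u_{\zeta,y})$ is $1$-periodic in $\zeta$, and by Fubini's theorem its mean is at
most $\Lag_{e_1}(U)\le m$. A function with $I<\infty$ has limits at $\pm\infty$.
For almost every $u_{\zeta,y}$ these limits are $\pm1$, because $U\in\X$. It
follows that $I(u_{\zeta,y})=m$ for a.e.\ $(\zeta,y)$.

Since $u_{\zeta-n,y}(\frac12)=u_{\zeta,y}(\frac12+n)$ for $n\in\Z$, the continuous
function $(\zeta,y)\mapsto u_{\zeta,y}(\frac12)$ changes sign. Hence some
$u=u_{\zeta,y}$ satisfies both $I(u)=m$ and $|u(\frac12)|<\frac14$. On
$[\frac12,\frac34]$, either $|u|\le\frac12$ throughout, or $u$ varies by at least
$\frac14$. Therefore
\[
 m\ge\min\Big\{\frac14W\Big(\frac12\Big),\frac18\Big\}=\frac9{256}>\frac{3\delta}2,
\]
which is a contradiction.
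\end{proof}

\section{Sharp Interface Limit for Graphs}\label{S:limit}

We now assume the hypotheses of Theorem \ref{T:limit}, with $W$ extended as in
Section \ref{S:laminar}.

\subsection{Correctors}
By Lemma \ref{L:iso}, there is a symmetric matrix field $P_v$ with entries in
$X_2$ such that
\begin{equation}\label{E:corrector}
 \Lin_vP_v+\G(v)V_v=K_v,\qquad\int_{\T^k}P_v(0,x)\,dx=0.
\end{equation}
To see that the constant supplied by the lemma is $\G(v)$, multiply by $V_v$,
integrate, and use \eqref{E:einstein}. By Theorem \ref{T:einstein} with $n=4$,
the operator and the data are $C^2$ in $v$. Hence so are $P_v$ and $\G$.

\subsection{The barrier}

\begin{prop}\label{P:barrier}
Let $g$ be smooth in $e^\perp\times[0,T]$, with all derivatives of positive order
bounded. Suppose that, for some $\gamma>0$,
\begin{equation}\label{E:strict}
 g_t-\tr\big(\G(e-Dg)D^2g\big)\ge\gamma,\qquad
 \inf\{u_0(x)\mid x_e\ge g(x',0)-\gamma\}>0.
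\end{equation}
Then $u^\epsilon\to1$ locally uniformly in $\{x_e>g(x',t),\ 0<t\le T\}$.
\end{prop}

\begin{proof}
\textbf{Step 1: A sub-solution.} Let $\phi(x,t)=x_e-g(x',t)$. The vector $D\phi$
is bounded and $\ip{D\phi}{e}=1$, so it stays in a compact subset of $\Omega$. For
$v$ in this set, $U_v\to\pm1$ uniformly as $s\to\pm\infty$, and $V_v$ is bounded
away from zero for bounded $s$. Thus there are $B,\kappa>0$ such that
\begin{equation}\label{E:coercive}
 BV_v+W''(U_v)\ge2\kappa.
\end{equation}
Put $\beta=\gamma/B$ and $\rho(t)=\delta\exp(-\kappa t/\epsilon^2)$, with
$\delta\in(0,1)$ to be chosen. In all of $\R^d\times[0,T]$, define
\[
 w(x,t)=\Big[U_{D\phi}+\epsilon\tr(P_{D\phi}D^2\phi)\Big]
 \Big(\frac\phi\epsilon+\frac{B\rho}\kappa,\ \frac x\epsilon\Big)-\epsilon\beta-\rho.
\]

On the bracket, $\epsilon D$ acts as $\D+\epsilon\nabla$. Here $\D=\D_{D\phi}$
acts on the cylinder variables, and $\nabla$ differentiates the dependence on $x$
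through $D\phi$ and $D^2\phi$. Writing $U=U_{D\phi}$ and so on, the chain rule
and \eqref{E:K} give
\[
 \D\cdot(a\nabla U)+\nabla\cdot(a\D U)=\tr(KD^2\phi).
\]
The terms of order one cancel by the wave equation. Expanding $W'$ about $U$, we
obtain
\begin{align*}
 \epsilon^2\big(w_t-\dv(a(x/\epsilon)Dw)\big)+W'(w)
 &=\epsilon\big\{V\phi_t+\tr\big((\Lin P-K)D^2\phi\big)-\beta W''(U)\big\}\\
 &\quad-\rho\big\{BV+W''(U)-\kappa\big\}+O(\epsilon^2+\rho^2).
\end{align*}
The error is uniform in $(x,t)$ and $\delta$, since $U_v$ and $P_v$ have bounded
derivatives up to second order in all variables, including $v$.

By \eqref{E:corrector} and \eqref{E:strict}, the first pair of braces contains at
most $-\gamma V-\beta W''(U)=-\beta(BV+W''(U))$. By \eqref{E:coercive}, the whole
right side is at most
\[
 -2\kappa\beta\epsilon-\kappa\rho+C(\epsilon^2+\rho^2).
\]
Fix $\delta\le\kappa/C$. Then $w$ is a bounded sub-solution of \eqref{E:flow} for
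small $\epsilon$. For such $\epsilon$ we also have
\begin{equation}\label{E:initial}
 w(\cdot,0)\le1-\delta/2\ \text{ in }\R^d,\qquad
 w(\cdot,0)\le-1\ \text{ in }\{\phi(\cdot,0)\le-\gamma\}.
\end{equation}

\textbf{Step 2: The initial layer.} By \eqref{E:strict} and uniform continuity,
there are $c,r\in(0,1)$ such that $u_0\ge c$ in the ball $B(x_0,r)$ whenever
$\phi(x_0,0)\ge-\gamma$. The solution of $\theta'=-W'(\theta)$ with $\theta(0)=c$
increases to $1$. Fix $\tau$ with $\theta(\tau)>1-\delta/4$, and let
\[
 z(x,t)=2\exp\Big(\frac{C_1t}{\epsilon^2}+\sqrt{1+\frac{|x-x_0|^2}{\epsilon^2}}
 -\frac r\epsilon\Big).
\]
We have $\epsilon^2|\dv(a(x/\epsilon)Dz)|\le C_0z$, with $C_0$ depending only on
$a$. If $C_1=C_0+\sup|W''|$, then $\theta(t/\epsilon^2)-z$ is a sub-solution of
\eqref{E:flow}. It lies below $u_0$ at $t=0$ and tends to $-\infty$ as
$|x|\to\infty$, so it stays below $u^\epsilon$. Evaluating at
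$(x_0,\tau\epsilon^2)$, we find that for small $\epsilon$
\[
 u^\epsilon(\cdot,\tau\epsilon^2)\ge1-\delta/2\quad\text{in }\{\phi(\cdot,0)\ge-\gamma\}.
\]

\textbf{Step 3: Comparison.} By Step 2, \eqref{E:initial}, and
$|u^\epsilon|\le1$, we have $u^\epsilon(\cdot,\tau\epsilon^2)\ge w(\cdot,0)$.
Hence $u^\epsilon(\cdot,t+\tau\epsilon^2)\ge w(\cdot,t)$ for $t\in[0,T]$. This
proves the claim, since $w\to1$ uniformly in $\{\phi\ge\eta,\ t\ge\eta\}$ for
every $\eta>0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:limit}}\label{S:conclusion}
We use the following classical existence theorem; see \cite[Chapter VI]{LSU}, and
\cite[Section 2]{CKN} for the case of anisotropic curvature flows.

\smallskip
\emph{Let $A$ be a $C^2$ map from $\R^m$ to the positive definite symmetric
matrices, and let $\ell$ be linear. If $h(\cdot,0)-\ell$ is smooth and bounded
together with all its derivatives, then $h_t=\tr(A(Dh)D^2h)$ has a global
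solution for which $h-\ell$, $Dh$, $D^2h$, and $h_t$ are bounded and uniformly
continuous in each strip $\R^m\times[0,T]$.}
\smallskip

(No uniformity of $A$ at infinity is required, since the maximum principle
preserves the Lipschitz constant of the datum.) By Theorem \ref{T:einstein},
$\G(e-p)$ is positive definite on $e^\perp$ for each $p\in e^\perp$, so this
result applies to \eqref{E:graph}.

\begin{proof}[Proof of Theorem \ref{T:limit}]
For $\eta>0$, let $h^\eta$ be the solution whose datum is a mollification of $h_0$
within distance $\eta$ of $h_0$. The maximum principle gives
$|h^\eta-h^{\eta'}|\le\eta+\eta'$. So $h^\eta$ converges uniformly to a continuous
viscosity solution $h$ with $h(\cdot,0)=h_0$, and $|h-h^\eta|\le\eta$.

Fix $T$ and $\eta$. Let $\tilde h$ be a space-time mollification of $h^\eta$,
one-sided in time, with $|\tilde h-h^\eta|\le\eta$ for $t\le T$. Set
\[
 g(x',t)=\tilde h(x',t)+4\eta+2\eta t+\nu\sqrt{1+|x'|^2}.
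\]
If the mollification is fine enough and $\nu>0$ is small enough, the first
condition in \eqref{E:strict} holds with $\gamma=\eta$. For the second, note that
\[
 g(x',0)-\eta\ge h_0(x')+\eta+\nu|x'|.
\]
Thus $u_0$ is positive in the closed set $\{x_e\ge g(x',0)-\eta\}$, and it is at
least $\delta_0$ outside a compact part of that set. So Proposition
\ref{P:barrier} applies.

Any compact subset of $\{x_e>h,\ 0<t\le T\}$ lies in $\{x_e>g\}$ once $\eta$ and
$\nu$ are small. This proves the convergence to $1$. The convergence to $-1$
follows from the same argument with the signs of $\eta$, $\nu$, $\gamma$, $\beta$,
$\rho$, $c$, and $z$ reversed, and with super-solutions in place of
sub-solutions.
\end{proof}

\end{document}
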